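\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\advance\oddsidemargin by -1cm
\advance\evensidemargin by -1cm
\advance\textwidth by 2cm

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\J}{{\mathbb J}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

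\title[Uniform singular equivariant asymptotics]{Singular equivariant asymptotics, uniformly in the level of the moment map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let a compact, connected Lie group $G$ with Lie algebra $\g$ act on a symplectic manifold $M$ with equivariant moment map $\J:M\to\g^\ast$. This paper is concerned with the generalized Witten integrals
\[
I_a(\zeta,\mu)=\int_M\int_\g e^{i\ip{\J(p)-\zeta,X}/\mu}\,a(p,X)\,dX\,dp,\qquad \zeta\in\g^\ast,\quad \mu\to0^+,
\]
where $a$ is an amplitude and $dp$ is the Liouville measure. They relate the equivariant cohomology of $M$ to the reduced spaces $M_\zeta=\J^{-1}(\zeta)/G_\zeta$ \cite{DH,W,JK}, and similar integrals govern the spectra of invariant elliptic operators.

At a regular value of $\J$, stationary phase gives a complete expansion \cite{Me}. For the cotangent bundle $M=T^\ast Y$ of a closed, connected $G$-manifold and the possibly singular level $\zeta=0$, the main theorem of Ramacher \cite{R09} states that
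\begin{equation}\label{eq:R}
I_a(0,\mu)=(2\pi\mu)^\kappa L_0+O(\mu^{\kappa+1}).
\end{equation}
Here $\kappa$ is the dimension of the principal orbits in $Y$, and $L_0$ is an integral over the regular part of the critical set. In the later account \cite{R16} the remainder carries an additional power of $\log\mu$. For circle actions on arbitrary $M$, K\"uster and Ramacher \cite{KR} obtained a complete expansion at each level; see \cite{DIR} for an application. They also showed that the coefficients jump at the singular values, so that these expansions are not uniform in $\zeta$. For equivariantly closed forms on projective manifolds, an expansion at a singular level was derived from the localization formula in \cite{JKKW}.

We shall describe $I_a(\zeta,\mu)$ to all orders as a function of $\zeta$ and $\mu$ together, for arbitrary $G$, $M$ and $a$. Identify $\g^\ast$ with $\g$, and let $\ft$ be a Cartan subalgebra. The relevant part of $\ft$ can be cut into finitely many simplices $[\lambda_0,\dots,\lambda_k]$ such that the substitution
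\[
\lambda=\lambda_0+t_0(\lambda_1-\lambda_0)+\dots+t_0\cdots t_{k-1}(\lambda_k-\lambda_{k-1}),\qquad \mu=t_0\cdots t_k
\]
leads to an exact factorization
\begin{equation}\label{eq:intro}
I_a\big(\mathrm{Ad}(g)(\lambda+\mu\xi),\mu\big)=t_0^{\kappa_0}\cdots t_k^{\kappa_k}\;U_a(g,\xi,t),\qquad U_a\in C^\infty\big(G\times\g\times[0,1]^{k+1}\big),
\end{equation}
with integers $\kappa_j$. Finitely many such substitutions, with bounded $\xi$, reach all $(\zeta,\mu)$ with $\zeta$ bounded and $0<\mu\leq1$. Taylor's formula for $U_a$ therefore gives complete, uniform expansions without logarithms, at whatever relative rates $\mu$ and the distances from $\zeta$ to the various singular loci tend to zero.

We determine exactly for which simplices \eqref{eq:intro} holds, and compute the exponents and the leading coefficients. If, for instance, $M$ is compact and connected or $M=T^\ast Y$, and the simplex lies in $\J(M)$, then
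\[
\kappa_j=\tfrac12\big(\dim M+\dim G\lambda_j-\dim M_{\lambda_j}\big),
\]
and for suitable $a$ the function $U_a(g,0,t)$ has no zero on the closed cube. The resulting bounds are thus sharp in all regimes simultaneously. The precise statement is Theorem \ref{thm:main}. Its simplest case, $k=0$, contains \eqref{eq:R} and extends it to a complete expansion. Unlike \cite{KR}, we give geometric formulae only for the leading coefficients.

In contrast to \cite{R09}, we blow up the space of parameters $(\zeta,\mu)$ and leave the critical set alone. Passing to a maximal torus by Weyl's integration formula is a device used in \cite{JK}, and we borrow from \cite{KR} the combination of the local normal form with Whitney's theorem on even functions. At a non-central level, Weyl's formula brings in a coadjoint orbit, which collapses when the level approaches a wall of the Weyl chamber. The principal new ingredient is a normal form for the phase that remains valid throughout this collapse.

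\section{Compact group actions and the local form of the moment map}

We fix an invariant inner product on $\g$, and write $g\xi$ for $\mathrm{Ad}(g)\xi$. Let $T$ be the maximal torus with Lie algebra $\ft$, $W$ the Weyl group, and $\pr:\g\to\ft$ the orthogonal projection. Roots are regarded as vectors in $\ft$. We put $\Omega_\zeta=\J^{-1}(\zeta)$, and recall that the image of $d\J_p$ is $\g_p^\perp$.

An \emph{amplitude} is a smooth function on $M\times\g$, supported over a compact subset of $M$, all of whose derivatives decay rapidly in $X$. Smooth families of amplitudes are defined in the same way, including derivatives in the parameters. We have
\[
I_a(\zeta,\mu)=\int_M\hat a\Big(p,\frac{\J(p)-\zeta}{\mu}\Big)dp,\qquad \hat a(p,\eta)=\int_\g e^{i\ip{\eta,X}}a(p,X)\,dX,
\]
and by equivariance
\begin{equation}\label{eq:shift}
I_a(g(\zeta+\mu\xi),\mu)=I_{a^{g,\xi}}(\zeta,\mu),\qquad a^{g,\xi}(p,X)=e^{-i\ip{\xi,X}}a(gp,gX).
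\end{equation}
For $S\subset M$ we set
\[
\vol_S(\zeta,\mu)=\vol\{q\in S:|\J(q)-\zeta|<\mu\}.
\]

The following local description also holds for disconnected compact groups. Let $p\in\Omega_\zeta$, $L=G_\zeta$, $H=G_p$ and $\fm=\fl\cap\fh^\perp$. The normal form theorem of Marle and Guillemin--Sternberg \cite{Ma,GS} identifies an invariant neighborhood of $p$ with a neighborhood of the zero section in $G\times_H(\fm\times V)$, in such a way that $p=[1,0,0]$ and
\begin{equation}\label{eq:MGS}
\J[g,\nu,v]=g\big(\zeta+\nu+\J_V(v)\big).
\end{equation}
Here $V$ is a unitary $H$-module, which is a subquotient of $T_pM$, and $\J_V:V\to\fh$ is its quadratic moment map. Applied to the action of $T$, the theorem gives coordinates near any point of $M$, with $x,y$ real and $z$ complex, in which
\begin{equation}\label{eq:torus}
\pr\J=c+\sum x_j\gamma_j+\sum|z_j|^2\gamma_j',\qquad c,\gamma_j,\gamma'_j\in\ft.
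\end{equation}

Return to \eqref{eq:MGS}, and take the neighborhood small. If $\J[g,\nu,v]$ is close to $\zeta$, then so is $g\zeta$. The point therefore has the form $q=[e^ul,\nu,v]$, with $l\in L$ and a unique small $u\in\fl^\perp$. Put $\eta=l(\nu+\J_V(v))\in\fl$. For $\delta\in\fl$ we have $\J(q)-\zeta-\delta=(e^u-1)(\zeta+\delta)+e^u(\eta-\delta)$, that is,
\begin{equation}\label{eq:A}
\J(q)-\zeta-\delta=A(u,\delta)\,(u+\eta-\delta),
\end{equation}
where the linear map $A(u,\delta)$ equals $\frac{e^{\ad u}-1}{\ad u}[\,\cdot\,,\zeta+\delta]$ on $\fl^\perp$ and $e^{\ad u}$ on $\fl$. The map $A(0,0)$ is an automorphism on $\fl^\perp$ and the identity on $\fl$, so $A(u,\delta)$ is invertible for small $u$ and $\delta$.

Write $V=V^H\oplus V'$ and $v=(v^0,v')$, so that $\J_V(v)=\J_V(v')$. Taking $l=e^y$ with $y\in\fm$, we obtain \emph{standard coordinates} $(u,y,\nu,v^0,v')$ near $p$, in which
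\begin{equation}\label{eq:size}
|\J-\zeta|\asymp|u|+|\nu|+|\J_V(v')|.
\end{equation}
By \eqref{eq:A}, the space $M_\zeta$ is locally homeomorphic to $\J_V^{-1}(0)/H=V^H\times V'_{\rm red}$, where $V'_{\rm red}$ is the reduced space of $V'$ at level zero. By the Kempf--Ness theorem \cite{KN,Sch}, $V'_{\rm red}$ is homeomorphic to the irreducible affine variety $V'/\!/H_\C$, and so has the same even dimension at all of its points. Hence
\begin{equation}\label{eq:kappa}
\kappa(p):=\tfrac12\big(\dim M+\dim G\zeta-\dim_{[p]}M_\zeta\big)=\dim Gp+\tfrac12\big(\dim V'-\dim V'_{\rm red}\big)
\end{equation}
is a non-negative integer, and is locally constant on $\Omega_\zeta$.

Let $\Reg\Omega_\zeta$ be the set of points of $\Omega_\zeta$ near which the orbit type is constant on $\Omega_\zeta$, and let $\Sing\Omega_\zeta$ be its complement; compare \cite{SL}. The set $\Reg\Omega_\zeta$ is open in $\Omega_\zeta$. It is also dense, because every non-empty open subset of $\Omega_\zeta$ contains a point with minimal stabilizer. The stabilizer of $[l,0,v]$ is conjugate to $H_{v'}$, so $p\in\Reg\Omega_\zeta$ exactly when $\J_V$ has no zero on $V'\setminus\{0\}$. In this case $|\J_V(v')|\asymp|v'|^2$, the set $\Omega_\zeta$ is given near $p$ by $u=\nu=v'=0$, and $\kappa(p)=\dim Gp+\frac12\dim V'$.

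Following Knop \cite[Theorem 2.6]{K}, we call $M$ \emph{convex} if $\J(M)$ meets a closed Weyl chamber in a convex set, the fibers of $\J$ are connected, and $\J$ maps invariant open sets to open subsets of $\J(M)$. It is shown in \cite{K} that a connected $M$ is convex if $\J$ is proper, or if $M$ is a cotangent bundle or a unitary representation.

\section{The desingularization of the parameter space}
\label{sec:3}

On the cube $Q=[0,1]^n$ with coordinates $t_0,\dots,t_{n-1}$ we put $s_0=1$ and $s_j=t_0\cdots t_{j-1}$. A function on $Q$ will be called \emph{monomial} if it vanishes identically, or is the product of some $s_j$ with a smooth function without zeros. A monomial does not change sign. Non-zero monomials are totally ordered by divisibility in $C^\infty(Q)$. A monomial remains one if further coordinates are appended to the cube, and we shall accommodate auxiliary parameters in this way.

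An ordered simplex $\Delta=[\lambda_0,\dots,\lambda_k]$ in an affine space is parametrized by
\begin{equation}\label{eq:lambda}
\lambda(t)=\lambda_0+\sum_{j=1}^ks_j(\lambda_j-\lambda_{j-1}),\qquad 0\leq t_0,\dots,t_{k-1}\leq1.
\end{equation}
The $s_j$ are affine coordinates on $\Delta$. The $t_j$ are the sector coordinates of Hepp \cite{He}, and blow up the faces $[\lambda_0,\dots,\lambda_j]$ in succession. We put
\[
C_j=[\lambda_0,\dots,\lambda_j]\setminus[\lambda_0,\dots,\lambda_{j-1}],\qquad F_j=\mathrm{Span}\{\lambda_i-\lambda_0:i\leq j\}.
\]
The sets $C_j$ are convex. An affine function which is monomial in $t$ vanishes on $C_j$ either identically or nowhere.

\begin{lemma}\label{lem:bary}
Let $P$ be a compact convex polytope and $\mathcal A$ a finite set of affine functions. Then $P$ has a finite triangulation by ordered simplices of dimension $\dim P$, on each of which all $\varphi\in\mathcal A$ are monomial.
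\end{lemma}

\begin{proof}
Cut $P$ along the zero sets of the $\varphi$, and take the barycentric subdivision of the resulting polyhedral complex. Order the vertices of each simplex by the dimensions of the corresponding faces. On such a simplex, say $\varphi\geq0$. If $\varphi(\lambda_j)=0$, then $\varphi$ vanishes on the whole face with barycenter $\lambda_j$. So either $\varphi\equiv0$, or there is an $m$ with $\varphi(\lambda_j)=0$ for $j<m$ and $\varphi(\lambda_j)>0$ for $j\geq m$. In the second case
\[
\varphi(\lambda(t))=\sum_{m\leq j<k}(s_j-s_{j+1})\varphi(\lambda_j)+s_k\varphi(\lambda_k)
\]
is $s_m$ times a convex combination of positive numbers, with coefficients polynomial in $t$.
\end{proof}

\begin{definition}
An ordered simplex $\Delta\subset\ft$ is \emph{adapted} if, for every $j$ and every $p\in\J^{-1}(C_j)$, the space $F_j$ lies in the image $\g_p^\perp$ of $d\J_p$.
\end{definition}

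A single point is always adapted. If $\Delta$ is adapted, so are its faces $[\lambda_0,\dots,\lambda_m]$.

\begin{lemma}\label{lem:exist}
Assume that $\J$ is proper, or that $M=T^\ast Y$ with $Y$ closed, or that $M$ is a relatively compact invariant open subset of a Hamiltonian $G$-manifold. Then every compact convex polytope $P\subset\ft$ has a finite triangulation by adapted simplices on which all roots are monomial.
\end{lemma}

\begin{proof}
By \eqref{eq:torus}, only finitely many affine subspaces $\pr\J(p)+\mathrm{im}\,d(\pr\J)_p$ occur when $p$ ranges over a compact set. On $T^\ast Y$ these subspaces are linear, and unchanged under dilation of $p$. In each case, therefore, finitely many occur for $p\in\J^{-1}(P)$. Apply Lemma \ref{lem:bary} to the roots together with affine equations for these subspaces.

Let $\J(p)=\lambda\in C_j$ and $X\in\g_p\subset\g_\lambda$. The roots vanishing at $\lambda$ vanish on $C_j$, so the connected group $G_\lambda$ fixes $F_j$ pointwise. Choose $l\in G_\lambda$ with $lX\in\ft$. Then $lX\in\ft_{lp}$ and $\J(lp)=\lambda$. The subspace attached to $lp$ is $\lambda+(\ft\cap\ft_{lp}^\perp)$. It contains $\lambda$, hence all of $C_j$. Thus $F_j\perp lX$, and so $F_j\perp X$.
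\end{proof}

For a given amplitude, the third hypothesis can always be arranged by shrinking $M$. To an ordered $k$-simplex in $\ft$ we attach one more coordinate $t_k\in[0,1]$, and set
\[
\mu(t)=s_{k+1}=t_0\cdots t_k.
\]
Then $(\lambda(t),\mu(t))$ is the parametrization \eqref{eq:lambda} of the simplex
\[
\widehat\Delta=[(\lambda_0,0),\dots,(\lambda_k,0),(\lambda_k,1)]\subset\ft\times\R.
\]
If $t_i>0$ for all $i\neq j$, we can write
\begin{equation}\label{eq:split}
\lambda(t)=\lambda^{(j)}+\mu(t)\,\xi^{(j)},\qquad
\lambda^{(j)}=\lambda_0+\sum_{i=1}^js_i(\lambda_i-\lambda_{i-1})\in C_j,\qquad
\xi^{(j)}=\sum_{i=j+1}^k\frac{\lambda_i-\lambda_{i-1}}{t_i\cdots t_k},
\end{equation}
where neither $\lambda^{(j)}$ nor $\xi^{(j)}$ depends on $t_j$.

\begin{remark}\label{rem:cover}
Let $\lambda\in\Delta$ and $0<\mu\leq1$, and let $m\leq k$ be the largest index with $s_m(\lambda)\geq\mu$. Then $\lambda=\lambda'+\mu\xi$, where $\lambda'\in[\lambda_0,\dots,\lambda_m]$ has the coordinates $s_1,\dots,s_m$, and $|\xi|\leq\sum|\lambda_j-\lambda_{j-1}|$. The pair $(\lambda',\mu)$ is of the form $(\lambda(t),\mu(t))$ for that face, with $t_m=\mu/s_m$. Since $\g=G\ft$, Lemma \ref{lem:exist} shows that finitely many substitutions $(g(\lambda(t)+\mu(t)\xi),\mu(t))$, with adapted simplices and bounded $\xi$, cover any bounded subset of $\g\times(0,1]$.
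\end{remark}

We shall also use the following consequence of Taylor's formula, applied to one variable after the other.

\begin{lemma}\label{lem:div}
Let $h\in C^\infty(Q)$ and $m_j\in\mathbb N$. Suppose that for each $j$ one has $h=O(t_j^{m_j})$ as $t_j\to0$, whenever the other coordinates are fixed and positive. Then $h/\prod t_j^{m_j}$ extends smoothly to $Q$. \qed
\end{lemma}

\section{Phase analysis on coadjoint orbits. The first fundamental theorem}

The functions $g\mapsto\ip{g\lambda,X}$ with $\lambda,X\in\ft$ are phase functions of the kind studied by Duistermaat, Kolk and Varadarajan \cite{DKV}. We need to bring them into normal form for all $X$ at once, and smoothly in $\lambda$, even where the stabilizer of $\lambda$ jumps. The first step passes from $G$ to a centralizer. As before, $x,y$ denote real and $z$ complex coordinates, which need not vanish at the base point.

\begin{lemma}\label{lem:step}
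Let $\nu_0\in\ft$, $L=G_{\nu_0}$ and $g_0\in G$. Near $(g_0,\nu_0)\in G\times\fl$ there is a local diffeomorphism $(g,\nu)\mapsto(l,x,z,y,\nu)$, with $l\in L$, such that
\[
\pr(g\nu)=w\pr(l\nu)+\sum x_j\alpha_j+\sum|z_j|^2\beta_j
\]
for some $w\in W$ and some roots $\alpha_j,\beta_j$.
\end{lemma}

\begin{proof}
Let $\fs=\{X\in\ft:[X,g_0\nu_0]=0\}$. This is the common kernel of the roots in whose root spaces $g_0\nu_0$ has a non-zero component. Hence $\ft\cap\fs^\perp$ has a basis $(\alpha_j)$ consisting of roots. Since $g_0^{-1}\fs$ is an abelian subalgebra of $\fl$, there is an $l_0\in L$ such that $g_1=g_0l_0^{-1}$ satisfies $g_1^{-1}\fs\subset\ft$. The Cartan subalgebras $\ft$ and $g_1\ft$ are conjugate under the centralizer of $\fs$. Therefore $g_1^{-1}$ agrees on $\fs$ with $w^{-1}$ for some $w\in W$.

The group $T\times L$ acts on $G\times\fl$ by $(h,l)(g,\nu)=(hgl^{-1},l\nu)$, and preserves the one-form $\ip{\nu,g^{-1}dg}$. At $(g,\nu_0)$, the differential of this form pairs $(X,\dot\nu)$ and $(X',\dot\nu')$ to
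\[
\ip{\dot\nu,X'}-\ip{\dot\nu',X}-\ip{\nu_0,[X,X']}.
\]
This is non-degenerate, because the last term has kernel exactly $\fl$. So a neighborhood of $G\times\{\nu_0\}$ is a Hamiltonian $(T\times L)$-manifold; it is a symplectic cross-section of $T^\ast G$ in the sense of \cite{GS}. With the appropriate sign of the symplectic form, its moment map is
\[
\Psi(g,\nu)=(\pr(g\nu),-\nu).
\]

We apply \eqref{eq:MGS} at $(g_1,\nu_0)$. The isotropy algebra is $\tilde\fs=\{(X,w^{-1}X):X\in\fs\}$. The value $\Psi_0=\Psi(g_1,\nu_0)$ is fixed by $T\times L$ and orthogonal to $\tilde\fs$. On the tangent space $\g\oplus\fl$, the element $(X,w^{-1}X)$ acts by $\ad(w^{-1}X)$. The non-zero weights of the slice $V$ are thus restrictions of roots, and in suitable linear coordinates $v=(z,y')$,
\[
\ip{\J_V(v),(X,w^{-1}X)}=\sum|z_j|^2\ip{\beta_j,X},\qquad X\in\fs.
\]
The ideal $(\ft\cap\fs^\perp)\oplus\fl$ is complementary to $\tilde\fs$. Hence
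\[
(y'',l,m,v)\longmapsto[(e^{y''},l^{-1}),m,v],\qquad y''\in\ft\cap\fs^\perp,\quad m\in\tilde\fs^\perp,
\]
is a local diffeomorphism, and it takes $(0,l_0,0,0)$ to $(g_0,\nu_0)$. In these coordinates \eqref{eq:MGS} reads
\[
(\pr(g\nu),-l\nu)=\Psi_0+m+\J_V(v).
\]
For fixed $v$, the right-hand side is an affine bijection from $\tilde\fs^\perp$ onto the space of pairs $(\xi,-\nu')\in\ft\oplus\fl$ for which $\xi-w\pr\nu'-\sum|z_j|^2\beta_j$ is orthogonal to $\fs$. Write this vector as $\sum x_j\alpha_j$. We may then replace the coordinate $m$ by $(x,\nu')$, and afterwards $\nu'=l\nu$ by $\nu$. The lemma follows with $y=(y',y'')$.
\end{proof}

\begin{theorem}\label{thm:I}
Let $\lambda:Q\to\ft$ be smooth, and assume that $\ip{\alpha,\lambda}$ is monomial for every root $\alpha$. Then near every point of $Q\times G$ there are smooth coordinates $(t,x,z,y)$ in which
\[
\pr(g\lambda(t))=w\lambda(t)+\sum\eps_j(t)\,x_j\,\alpha_j+\sum\eps_j'(t)\,|z_j|^2\beta_j.
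\]
Here $w\in W$, the $\alpha_j,\beta_j$ are roots, and $\eps_j,\eps'_j\in\{s_0,\dots,s_n\}$.
\end{theorem}

\begin{proof}
We use induction on $\dim G$. If all $\ip{\alpha,\lambda}$ vanish identically, then $g\lambda=\lambda$, and any coordinates will do. Otherwise, let $m$ be the smallest index for which some $\ip{\alpha,\lambda}$ is $s_m$ times a function without zeros. Then
\[
\lambda(t)=\lambda^c(t)+s_m\,\nu(t),
\]
where $\lambda^c$ is central, and $\nu:Q\to\ft\cap[\g,\g]$ is smooth and has no zeros.

Given $(t^\ast,g_0)$, the group $L=G_{\nu(t^\ast)}$ is connected, contains $T$, and has smaller dimension than $G$. Substitute $\nu=\nu(t)$ in Lemma \ref{lem:step}, multiply by $s_m$, and add $\lambda^c=w\lambda^c$. This gives coordinates $(t,l,x,z,y)$ in which
\[
\pr(g\lambda(t))=w\pr(l\lambda(t))+s_m\sum x_j\alpha_j+s_m\sum|z_j|^2\beta_j.
\]
The roots and the Weyl group of $L$ are contained in those of $G$. It remains to apply the induction hypothesis to $\pr(l\lambda(t))$ on $Q\times L$.
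\end{proof}

\section{Analysis of the model integrals. The second fundamental theorem}

Let $\mathcal S_Q$ be the class of smooth functions on spaces $Q\times\R^m$ all of whose derivatives decay rapidly on $\R^m$. It is preserved by the following operations:
\begin{enumerate}
\item[(i)] invertible linear changes of variables depending smoothly on $t\in Q$;
\item[(ii)] integration of one variable over $\R$ or over $\R_+=[0,\infty)$;
\item[(iii)] substitution of a quotient of two monomials for one variable.
\end{enumerate}
In (iii) the denominator is a non-zero monomial, and the result, defined at first on $(0,1]^n$, is extended by continuity. To verify (iii), note that either the quotient or its reciprocal is smooth on $Q$. Moreover, for $B\in\mathcal S_Q$ the function $B(t,1/\varrho,x')$, extended by zero at $\varrho=0$, is smooth and decays rapidly in $x'$ with all its derivatives.

\begin{lemma}\label{lem:model}
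Let $\Gamma\subset\ft$ be a finite spanning set, and $\gamma_1,\dots,\gamma_m\in\Gamma$. Let $\mu,\eps_1,\dots,\eps_m\geq0$ be non-zero monomials. Let $c:Q\to\ft$ have monomial coordinates in every basis contained in $\Gamma$. If $B(t,r,\eta)$ belongs to $\mathcal S_Q$ and has compact support in $r\in\R^m$, then
\[
\int_{\R^m_+}B\Big(t,r,\frac{c(t)+\sum\eps_j(t)r_j\gamma_j}{\mu(t)}\Big)dr
\]
extends smoothly from $(0,1]^n$ to $Q$.
\end{lemma}

\begin{proof}
Fix $\chi\in C^\infty(\R)$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$.

We first remove linear dependences by an integration by parts, in the manner of the recurrences for box splines \cite{BHR}. Suppose that $\sum b_j\gamma_j=0$ non-trivially. Among the indices with $b_j\neq0$, choose $i$ such that $\eps_i$ is divisible by all the corresponding $\eps_j$. The functions $Z_j=b_j\eps_i/(b_i\eps_j)$ are smooth on $Q$, and satisfy $Z_i=1$ and $\sum\eps_jZ_j\gamma_j=0$. Put
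\[
B_1(t,r,\eta)=\chi(r_i)\int_0^\infty B(t,r+sZ(t),\eta)\,ds.
\]
Since $Z_i=1$, only a bounded range of $s$ contributes. So $B_1$ lies in $\mathcal S_Q$ and has compact support in $r$. On $\R^m_+$ we have $B=-\sum Z_j\partial_{r_j}B_1$, and the vector field $\sum Z_j\partial_{r_j}$ annihilates $\sum\eps_jr_j\gamma_j$. By the divergence theorem, our integral is the sum over $j$ of $Z_j(t)$ times the corresponding integral of $B_1$ over the face $r_j=0$. By induction on $m$, we may therefore assume that the $\gamma_j$ are linearly independent.

Complete them to a basis contained in $\Gamma$, and write $\eta$ and $c$ in this basis. For $j>m$, the variable $\eta_j$ is replaced by $c_j/\mu$, which is an operation of type (iii). For $j\leq m$, the pair of variables $(r_j,\eta_j)$ undergoes the operation
\begin{equation}\label{eq:op}
B\longmapsto\int_0^\infty B\Big(r,\frac{c+\eps r}{\mu}\Big)dr,
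\end{equation}
where $c,\eps,\mu$ are scalar monomials, and we suppress $t$ and the other variables. It suffices to show that \eqref{eq:op} preserves $\mathcal S_Q$.

If $\eps/\mu$ is smooth, then \eqref{eq:op} is composed of (i), (ii) and (iii). Otherwise $\delta=\mu/\eps$ is smooth. If $c\geq0$, then \eqref{eq:op} is the value at $\eta=c/\mu$ of
\[
\delta\,\chi(\eta)\int_0^\infty B(\delta y,y+\eta)\,dy.
\]
This function lies in $\mathcal S_Q$, because $y+|\eta|\leq|y+\eta|+4$ for $y\geq0$ and $\eta\geq-2$. So (iii) applies. If $c\leq0$, write $\int_0^\infty=\int_\R-\int_{-\infty}^0$. The second integral reduces to the previous case upon changing the signs of both variables. The first is the value at $r=-c/\eps$ of $\delta\int_\R B(r+\delta y,y)\,dy$, and so is obtained by (i), (ii) and (iii).
\end{proof}

\begin{theorem}\label{thm:II}
For every compact invariant set $K\subset M$ there is a finite set $\mathcal A$ of affine functions on $\ft$ with the following property. Let $\lambda:Q\to\ft$ be smooth, with $\varphi\circ\lambda$ monomial for all $\varphi\in\mathcal A$. Let $\mu\geq0$ be a non-zero monomial, and let $(a_t)_{t\in Q}$ be a smooth family of amplitudes supported over $K$. Then $I_{a_t}(\lambda(t),\mu(t))$ extends smoothly from $(0,1]^n$ to $Q$.
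\end{theorem}

\begin{proof}
Cover $K$ by finitely many charts \eqref{eq:torus}. Let $\Gamma=-\Gamma$ be a finite spanning subset of $\ft$ containing the roots and the vectors $\gamma_j,\gamma'_j$ of these charts. Let $\mathcal A$ consist of the roots and of the coordinates of the maps $\lambda\mapsto c-w\lambda$ in all bases contained in $\Gamma$. Here $w$ runs through $W$, and $c$ through the constants in \eqref{eq:torus}.

Weyl's integration formula reads $\int_\g f=\int_G\int_\ft f(g^{-1}X)\varpi(X)\,dX\,dg$, where $\varpi$ is a constant multiple of $\prod_{\alpha>0}\ip{\alpha,X}^2$. Applying it, and replacing $p$ by $g^{-1}p$, we get
\begin{gather*}
I_{a_t}(\lambda,\mu)=\int_G\int_Mb\Big(t,p,g,\frac{\pr\J(p)-\pr(g\lambda)}{\mu}\Big)dp\,dg,\\
b(t,p,g,\eta)=\int_\ft e^{i\ip{\eta,X}}a_t(g^{-1}p,g^{-1}X)\,\varpi(X)\,dX.
\end{gather*}
The function $b$ is smooth and supported over $K$, and all its derivatives decay rapidly in $\eta\in\ft$. Choose a partition of unity near $K$ subordinate to the charts \eqref{eq:torus}, and one on $Q\times G$ subordinate to the charts of Theorem \ref{thm:I}. We obtain a finite sum of integrals
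\[
\int b_1\Big(t,x,z,y,\frac{c-w\lambda(t)+\sum\eps_jx_j\gamma_j+\sum\eps'_j|z_j|^2\gamma'_j}{\mu(t)}\Big)dx\,dz\,dy.
\]
Here $\gamma_j,\gamma_j'\in\Gamma$, the $\eps_j,\eps_j'$ are among $s_0,\dots,s_n$, and $b_1\in\mathcal S_Q$ has compact support in $(x,z,y)$.

Integrate $b_1$ over $y$ and over the arguments of the $z_j$. By Whitney's theorem on even functions \cite{Wh}, the result is smooth in the variables $r_j=|z_j|^2\geq0$. The decay in $\eta$ is preserved, since for an even function $h$ the quotient $h'(\varrho)/\varrho=\int_0^1h''(s\varrho)\,ds$ is again even and is controlled by the derivatives of $h$. Seeley's linear extension operator \cite{Se} extends the result to all real $r_j$, within $\mathcal S_Q$ and with compact support. Finally, split each $x_j$-integral at $0$. All terms now have the form treated in Lemma \ref{lem:model}.
\end{proof}

\section{Asymptotics for the integrals $I_a(\zeta,\mu)$ near a fixed level}

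Theorem \ref{thm:II} gives no information about orders of vanishing, and the set $\mathcal A$ contains many superfluous functions. Both defects will be removed by studying a single level. We begin with a volume estimate.

\begin{lemma}\label{lem:vol}
Let $p\in\Omega_\zeta$, and put $\sigma_\mu(S)=\mu^{-\kappa(p)}\vol_S(\zeta,\mu)$. Then $p$ has a neighborhood $O$ such that
\begin{enumerate}
\item[(1)] $\sup_{\mu>0}\sigma_\mu(O)<\infty$;
\item[(2)] for every $\eps>0$, the set $O\cap\Sing\Omega_\zeta$ lies in an open set $S$ with $\limsup_{\mu\to0}\sigma_\mu(S)\leq\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove this for all compact groups, connected or not, by induction on the dimension and then the number of components of $H=G_p$. By \eqref{eq:size}, the variables $u$ and $\nu$ contribute a factor $O(\mu^{\dim Gp})$ to the volume. A point of $\Omega_\zeta$ near $p$ is singular exactly when $v'$ is a singular point of the zero level of $V'$. So it suffices to prove (1) and (2) for the unit ball in the $H$-manifold $V'$, at level zero, with the exponent $\kappa'=\frac12(\dim V'-\dim V'_{\rm red})$. Note that $\kappa'$ is the value of \eqref{eq:kappa} at every point of that level.

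If $p\in\Reg\Omega_\zeta$, both assertions follow from $|\J_V(v')|\asymp|v'|^2$. Otherwise $V'_{\rm red}$ contains a ray, so $m=\dim V'-2\kappa'>0$. The non-zero vectors of $V'$ have stabilizers smaller than $H$, and (1) and (2) are trivial near points outside the zero level. By induction and compactness, they therefore hold for every compact subset of $V'\setminus\{0\}$. For the shell $R=\{\frac12\leq|v'|\leq1\}$, homogeneity gives
\[
\sigma_\mu(2^{-j}R)=2^{-jm}\sigma_{4^j\mu}(R)\leq C2^{-jm}.
\]
Summing, we find $\sigma_\mu(\{|v'|<2^{-j}\})\leq C'2^{-jm}$ for all $j\geq0$ and all $\mu>0$. The case $j=0$ is (1). For (2), take $j$ large and use (2) on the compact set $\{2^{-j}\leq|v'|\leq1\}$.
\end{proof}

For $q\in\Reg\Omega_\zeta$, put $N_q=\ker d\J_q/T_q\Reg\Omega_\zeta$. If $X\in\g_q$, then $q$ is a critical point of $\ip{\J,X}$, and we define a quadratic map $\J''_q:N_q\to\g_q$ by
\[
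\ip{\J_q''(v),X}=\tfrac12\,\mathrm{Hess}_q\ip{\J,X}\,(v,v).
\]
In standard coordinates around a point of $\Reg\Omega_\zeta$, at $q=(0,y,0,v^0,0)$, we have
\begin{equation}\label{eq:jet}
d\J_q=[du,\zeta]+e^y\,d\nu,\qquad N_q=V',\qquad \J''_q=e^y\J_V.
\end{equation}
In particular, $\J_q''$ is well defined. Let $E_\zeta\to\Reg\Omega_\zeta$ be the vector bundle with fibers $\g_q^\perp\oplus N_q$. Since $d\J_q$ identifies $T_qM/\ker d\J_q$ with $\g_q^\perp$, the Liouville density induces a density on $T_q\Reg\Omega_\zeta\oplus\g_q^\perp\oplus N_q$. This defines a positive smooth measure $dE$ on $E_\zeta$, translation invariant along the fibers.

\begin{proposition}\label{prop:lead}
Let $m\geq0$ be an integer with $m\leq\kappa(p)$ for all $p\in\Omega_\zeta$. Then
\[
\lim_{\mu\to0}\mu^{-m}I_a(\zeta,\mu)=\mathcal L^m_\zeta(a):=\int_{E_\zeta|_{\{\kappa=m\}}}\hat a\big(q,\eta+\J''_q(v)\big)\,dE(q,\eta,v),
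\]
and the integral converges absolutely. Moreover, for every sufficiently small neighborhood $O$ of $p\in\Omega_\zeta$, one has $\vol_O(\zeta,\mu)\asymp\mu^{\kappa(p)}$ as $\mu\to0$.
\end{proposition}

\begin{proof}
We allow $\hat a$ to be any continuous function $b$, compactly supported in $q$ and rapidly decreasing in $\eta$. Parts supported away from $\Omega_\zeta$ contribute $O(\mu^\infty)$. So let $b$ be supported over a small neighborhood $O$ of $p\in\Omega_\zeta$. It suffices to treat $m=\kappa(p)$.

If $p\in\Reg\Omega_\zeta$, replace $(u,\nu,v')$ by $(\mu u,\mu\nu,\sqrt\mu\,v')$. The Jacobian is $\mu^{m}$, and $(\J-\zeta)/\mu$ converges to $[u,\zeta]+e^y(\nu+\J_V(v'))$. By \eqref{eq:size} dominated convergence applies, and by \eqref{eq:jet} the limit is the stated integral.

In general, let $O$ be as in Lemma \ref{lem:vol}. A dyadic decomposition in $\eta$ gives, for measurable $S\subset O$,
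\begin{equation}\label{eq:dyadic}
\mu^{-m}\int_S\Big|b\Big(q,\frac{\J(q)-\zeta}\mu\Big)\Big|\,dq\leq C\sum_{j\geq0}2^{-j}\sigma_{2^j\mu}(S).
\end{equation}
Let $0\leq\chi_n\leq1$ be an increasing sequence of continuous functions which vanish near the closed set $\Sing\Omega_\zeta$ and equal $1$ outside its $1/n$-neighborhood. The case already treated applies to $\chi_nb$ and to $\chi_n|b|$. By \eqref{eq:dyadic} and (1), the limits for $\chi_n|b|$ are bounded in $n$. Monotone convergence now yields the absolute convergence. By \eqref{eq:dyadic}, (1) and (2), the contribution of $(1-\chi_n)b$ has an upper limit, as $\mu\to0$, which tends to zero as $n\to\infty$. This proves the formula.

In the last assertion, the upper bound is (1). The lower bound follows from the formula with a suitable $b\geq0$, since $\Reg\Omega_\zeta$ is dense in $\Omega_\zeta$.
\end{proof}

Next we determine the directions in which the level can be moved smoothly.

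\begin{proposition}\label{prop:move}
Let $\zeta\in\ft$, and let $F\subset\ft$ be a linear subspace.
\begin{enumerate}
\item[(a)] Suppose that $F\perp\g_q$ for all $q\in\Omega_\zeta$. Then $I_a(\zeta+\delta,\mu)$ is smooth in $\mu\geq0$ and small $\delta\in F$, jointly with any parameters on which $a$ depends smoothly. Furthermore, if $p\in\Omega_\zeta$ and $\delta\in F$ is small, then $\kappa$ takes the value $\kappa(p)$ on $\Omega_{\zeta+\delta}$.
\item[(b)] Otherwise there are $\delta\in F$, $N\in\mathbb N$ and an amplitude $a$ for which the directional derivative $\partial_\delta^NI_a(\zeta,\mu)$ is unbounded as $\mu\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $a$ is supported away from $\Omega_\zeta$, the integral is smooth, and flat at $\mu=0$. So let $a$ be supported in a standard chart around $p\in\Omega_\zeta$. For $\delta\in F$ and $l\in L$ we have $\delta\perp\g_{lp}=l\fh$, and hence $l^{-1}\delta\in\fm$. We can thus define
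\[
\theta_\delta(u,y,\nu,v)=(u,y,\nu+e^{-y}\delta,v).
\]
This map replaces $\eta$ by $\eta+\delta$, so \eqref{eq:A} gives
\[
\J\circ\theta_\delta-\zeta-\delta=A(u,\delta)A(u,0)^{-1}(\J-\zeta).
\]
Changing variables by $\theta_\delta$ in $M$, and linearly in $\g$, we obtain $I_a(\zeta+\delta,\mu)=I_{a_\delta}(\zeta,\mu)$ for a smooth family of amplitudes $a_\delta$. Now apply Theorem \ref{thm:II} with $\lambda\equiv\zeta$ and $\mu=t_0$, using the other coordinates of the cube for $\delta$ and the parameters. The displayed identity and the last assertion of Proposition \ref{prop:lead} also show that $\kappa(\theta_\delta p)=\kappa(p)$.

(b) Choose $p\in\Omega_\zeta$ and $\delta\in F$ not orthogonal to $\fh=\g_p$. By \eqref{eq:A}, in standard coordinates $\J-\zeta=A'(u,y)(u+\nu+\J_V(v))$, with $A'$ invertible and $A'(0,0)=A(0,0)$. Decompose the image of $X$ under the transpose of $A'$ as $X_1+X_2\in\fh^\perp\oplus\fh$. The phase becomes
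\[
\ip{u+\nu,X_1}+\ip{\J_V(v),X_2}.
\]
Choose $X_0\in\fh$ with $\ip{\delta,X_0}\neq0$ at which the quadratic form $\ip{\J_V,X_0}$ has maximal rank; both conditions are open and dense. For $X_2$ near $X_0$ the rank is constant. A linear change of $v$, smooth in $X_2$, therefore makes the second summand independent of $X_2$. In suitable coordinates centered at $(p,X_0)$, the phase is thus a quadratic form, say of rank $m$.

Let $a_0\geq0$ be supported close to $(p,X_0)$ and positive there. By stationary phase, $|I_{a_0}(\zeta,\mu)|\asymp\mu^{m/2}$. For $a=\ip{\delta,X}^{-N}a_0$ we have $\partial_\delta^NI_a=(i\mu)^{-N}I_{a_0}$, which is unbounded if $N>m/2$.
\end{proof}

The lower bounds will rest on the following scaling inequality.

\begin{lemma}\label{lem:scale}
Let $\zeta\in\ft$ and $p\in\Reg\Omega_\zeta$. Then $p$ has arbitrarily small invariant open neighborhoods $O$ for which there are $c,C>0$ with
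\[
\vol_{O}(\zeta+s\delta,Cs\mu)\geq c\,s^{\kappa(p)}\vol_{O}(\zeta+\delta,\mu)
\]
for all $0<s\leq1$ and all sufficiently small $\delta\in\ft$ and $\mu>0$.
\end{lemma}

\begin{proof}
Define $O$ in the model \eqref{eq:MGS} by restricting $\nu$, $v^0$ and $v'$ to small balls. The points counted on the right have the form $[e^ul,\nu,v^0,v']$. The injective map
\[
D_s:[e^ul,\nu,v^0,v']\longmapsto[e^{su}l,s\nu,v^0,\sqrt s\,v']
\]
keeps them in $O$, and its Jacobian is comparable to $s^{\kappa(p)}$. It multiplies both $u$ and $\eta$ by $s$. Hence \eqref{eq:A} gives $|\J(D_sq)-\zeta-s\delta|\leq Cs\,|\J(q)-\zeta-\delta|$.
\end{proof}

\section{Statement of the main result}

We use the notation of Section \ref{sec:3}. The integers $\kappa(p)$ were defined in \eqref{eq:kappa}, and the functionals $\mathcal L^m_\zeta$ in Proposition \ref{prop:lead}.

\begin{theorem}\label{thm:main}
Let $G$ be a compact, connected Lie group, $M$ a Hamiltonian $G$-manifold, and $\Delta=[\lambda_0,\dots,\lambda_k]\subset\ft$ an ordered simplex.
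\begin{enumerate}
\item[(a)] The function $I_a(\lambda(t),\mu(t))$ extends smoothly to $[0,1]^{k+1}$ for every amplitude $a$ if and only if $\Delta$ is adapted.

\item[(b)] Let $\Delta$ be adapted. Let $\kappa_j$ be the minimum of $\kappa(p)$ on $\J^{-1}(C_j)$, or any natural number if this set is empty. Then, for every amplitude $a$,
\[
I_a\big(g(\lambda(t)+\mu(t)\xi),\mu(t)\big)=t_0^{\kappa_0}\cdots t_k^{\kappa_k}\;U_a(g,\xi,t),\qquad U_a\in C^\infty\big(G\times\g\times[0,1]^{k+1}\big).
\]
At the points where $t_j$ is the only vanishing coordinate,
\[
U_a(g,\xi,t)=\mathcal L^{\kappa_j}_{\lambda^{(j)}}\big(a^{g,\xi+\xi^{(j)}}\big)\prod_{i\neq j}t_i^{\kappa_j-\kappa_i}.
\]
In particular, $\kappa_j$ cannot be increased if $C_j$ meets $\J(M)$.

\item[(c)] Assume in addition that $M$ is convex and $\Delta\subset\J(M)$. Then
\[
\kappa_j=\tfrac12\big(\dim M+\dim G\lambda_j-\dim M_{\lambda_j}\big).
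\]
If $\hat a\geq0$, and $\hat a(\cdot,0)>0$ on an invariant open set whose image under $\J$ contains $\Delta$, then $U_a(g,0,t)>0$ for all $g\in G$ and all $t\in[0,1]^{k+1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Lemma \ref{lem:exist} and Remark \ref{rem:cover}, finitely many instances of (b) describe $I_a(\zeta,\mu)$ for all bounded $\zeta$ and $0<\mu\leq1$. For example, Taylor's formula in $t_k=\mu/s_k$ gives
\[
I_a(g\lambda,\mu)=\mu^{\kappa_k}\prod_{j=1}^ks_j^{\kappa_{j-1}-\kappa_j}\bigg(\sum_{n<N}U_{a,n}(g,t_0,\dots,t_{k-1})\Big(\frac\mu{s_k}\Big)^n+O\Big(\Big(\frac\mu{s_k}\Big)^N\Big)\bigg),
\]
uniformly in $g\in G$, $\lambda\in C_k$ and $0<\mu\leq s_k$, with $U_{a,n}$ smooth on $G\times[0,1]^k$. When $\mu>s_k$, one of the faces $[\lambda_0,\dots,\lambda_m]$ takes over, and $\xi$ describes the transition.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Delta$ be adapted, and let $f(g,\xi,t)$ be the left-hand side of the factorization in (b). It is smooth where all $t_i$ are positive. By \eqref{eq:shift} and \eqref{eq:split},
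\begin{equation}\label{eq:face}
f(g,\xi,t)=I_{a^{g,\xi+\xi^{(j)}}}\big(\lambda^{(j)},\mu(t)\big).
\end{equation}
Proposition \ref{prop:move}(a), with $F=F_j$, shows that $f$ extends smoothly to the points at which $t_j$ is the only vanishing coordinate.

To reach the remaining points of the cube, it suffices to show that every derivative of $f$ is bounded on $(0,1]^{k+1}$, locally uniformly in $(g,\xi)$. Let $D$ be a partial derivative of any order in $t$ and in local coordinates for $(g,\xi)$. Using \eqref{eq:shift} and differentiating under the integral sign, we get
\[
Df=\mu(t)^{-N}I_{a'}(\lambda(t),\mu(t)).
\]
Here $N$ is an integer, and the amplitudes $a'$ depend smoothly on $(g,\xi)$ and on $t$ in the closed cube. They are supported over a fixed compact invariant set. Let $\mathcal A$ be the corresponding set from Theorem \ref{thm:II}. Triangulate $\widehat\Delta$ by Lemma \ref{lem:bary}, using $\mathcal A$ together with the affine functions $s_1,\dots,s_{k+1}$.

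Let $\tau\in[0,1]^{k+1}$ be the sector coordinates on one of the resulting simplices. The functions $1=s_0\geq s_1\geq\dots\geq s_{k+1}=\mu$ are non-zero monomials in $\tau$. Hence each $t_j=s_{j+1}/s_j$ is a positive smooth function of $\tau$ times a product of some of the $\tau_i$, and each $\tau_i$ occurs in at most one $t_j$. In particular, $a'$ is smooth in $\tau$, and Theorem \ref{thm:II} shows that $\mu^NDf$ is smooth in $(\tau,g,\xi)$.

Now let one $\tau_i$ tend to zero while the others stay fixed and positive. Then $t$ converges to a point with at most one vanishing coordinate, so $Df$ stays bounded. By Lemma \ref{lem:div}, $\mu^NDf$ is divisible by $\mu^N$ as a smooth function of $(\tau,g,\xi)$. Thus $Df$ is bounded on each of the finitely many simplices, and $f$ is smooth on $G\times\g\times[0,1]^{k+1}$.

By \eqref{eq:face} and Proposition \ref{prop:lead}, if $t_j\to0$ while the other coordinates are fixed and positive, then
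\[
\mu(t)^{-\kappa_j}f(g,\xi,t)\longrightarrow\mathcal L^{\kappa_j}_{\lambda^{(j)}}\big(a^{g,\xi+\xi^{(j)}}\big).
\]
Lemma \ref{lem:div} now gives the factorization in (b), and the limit gives the boundary values of $U_a$. If $\zeta\in C_j$ is a level at which the minimum $\kappa_j$ is attained, then $\mathcal L_\zeta^{\kappa_j}\neq0$, since $\Reg\Omega_\zeta$ is dense. This proves (b) and one half of (a).

For the other half, assume that $I_a(\lambda(t),\mu(t))$ is smooth on the cube for all $a$. Fix $j$, and put $t_i=1$ for $i>j$. Then $\xi^{(j)}$ is constant, so $a^{1,\xi^{(j)}}$ runs through all amplitudes. Where $t_0,\dots,t_{j-1}>0$, the map $(t_0,\dots,t_j)\mapsto(\lambda^{(j)},\mu)$ is a diffeomorphism onto $\{(\zeta,\mu):\zeta\in C_j,\ 0\leq\mu\leq s_j(\zeta)\}$. By \eqref{eq:face}, at each $\zeta\in C_j$ all derivatives of every $I_a$ along $F_j$ stay bounded as $\mu\to0$. Proposition \ref{prop:move}(b) shows that $\Delta$ is adapted.

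We turn to (c). Since the fibers of $\J$ are connected, $\kappa(p)$ depends only on $\J(p)$. By Proposition \ref{prop:move}(a) it is locally constant along the convex set $C_j$. So it is constant there, which gives the formula for $\kappa_j$.

Let $t^\ast\in[0,1]^{k+1}$ and $\eps>0$, and let $O$ be an invariant open set with $\lambda(t^\ast)\in\J(O)$. We claim that, for some $c>0$,
\begin{equation}\label{eq:lower}
\vol_O(\lambda(t),\eps\mu(t))\geq c\,t_0^{\kappa_0}\cdots t_k^{\kappa_k}
\end{equation}
for all $t$ obtained from $t^\ast$ by replacing its zero coordinates with sufficiently small positive numbers. We argue by induction on the number of zero coordinates. If there is none, the left-hand side is the volume of a non-empty open set.

Otherwise let $j$ be the first index with $t^\ast_j=0$, and put $\zeta=\lambda(t^\ast)\in C_j$. For the $t$ in question, both $\lambda(t)-\zeta$ and $\mu(t)$ are linear in $t_j$. Choose $p\in O\cap\Reg\Omega_\zeta$, and a neighborhood $O'\subset O$ of $p$ as in Lemma \ref{lem:scale}. Fix a small $\varrho>0$, and let $t'$ and $t^{\ast\ast}$ arise from $t$ and $t^\ast$ by setting the $j$-th coordinate equal to $\varrho$. Because $\J(O')$ is open in $\J(M)\supset\Delta$, we have $\lambda(t^{\ast\ast})\in\J(O')$ if $\varrho$ is small. For small $\varrho$ we can also apply Lemma \ref{lem:scale} with $\delta=\lambda(t')-\zeta$ and $s=t_j/\varrho$, and obtain
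\[
\vol_O(\lambda(t),\eps\mu(t))\geq c\,(t_j/\varrho)^{\kappa_j}\vol_{O'}\big(\lambda(t'),\eps\mu(t')/C\big).
\]
The induction hypothesis for $t^{\ast\ast}$, $\eps/C$ and $O'$ now yields \eqref{eq:lower}.

Under the hypothesis of (c), we can choose $O$ and $\eps$ so that $\hat a\geq c>0$ on $O\times\{|\eta|<\eps\}$. Then $I_a(g\lambda,\mu)\geq c\vol_O(\lambda,\eps\mu)$. By \eqref{eq:lower} and the continuity of $U_a$, we conclude that $U_a(g,0,t^\ast)>0$.
\end{proof}

We record three consequences. The first is the case $k=0$.

\begin{corollary}
Let $\zeta\in\J(M)$, and let $m$ be the minimum of $\kappa(p)$ on $\Omega_\zeta$. Then $\mu^{-m}I_a(\zeta,\mu)$ is smooth on $[0,1]$, with the value $\mathcal L^m_\zeta(a)$ at $\mu=0$. In the situation of \eqref{eq:R}, this gives a complete expansion
\[
I_a(0,\mu)\sim(2\pi\mu)^\kappa(L_0+L_1\mu+L_2\mu^2+\cdots).
\]
\end{corollary}

\begin{proof}
Only the leading term for $T^\ast Y$ remains to be identified. The set $\Omega_0$ is connected. Over the principal stratum $Y_{\rm pr}$, the reduced space is $T^\ast(Y_{\rm pr}/G)$, of dimension $2(\dim Y-\kappa)$. Hence $\kappa(p)=\kappa$ on $\Omega_0$. The fibers of $\Omega_0\to Y$ are the duals of the slice representations, so points with principal stabilizer are dense in $\Omega_0$. On $\Reg\Omega_0$ we therefore have $\dim Gq=\kappa$ and $N_q=0$.

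By Fourier inversion, $\mathcal L^\kappa_0(a)$ is the integral of $a$ against a positive smooth measure on $\{(q,X):q\in\Reg\Omega_0,\ X\in\g_q\}$. This measure is determined by the amplitudes supported away from $\Sing\Omega_0$. It thus coincides with the stationary phase measure which defines $(2\pi)^\kappa L_0$.
\end{proof}

\begin{corollary}
Let $\Delta$ be adapted, and put
\[
\Theta(\lambda,\mu)=\mu^{\kappa_k}\prod_{j=1}^k\big(\mu+s_j(\lambda)\big)^{\kappa_{j-1}-\kappa_j}.
\]
Then $|I_a(g\lambda,\mu)|\leq C\,\Theta(\lambda,\mu)$ for all $g\in G$, $\lambda\in\Delta$ and $0<\mu\leq1$. If $M$ is convex, and $O$ is a relatively compact invariant open set with $\Delta\subset\J(O)$, then in the same range
\[
\vol\{q\in O:|\J(q)-g\lambda|<\mu\}\asymp\Theta(\lambda,\mu).
\]
\end{corollary}

\begin{proof}
Write $\lambda=\lambda'+\mu\xi$ with $|\xi|\leq R$, as in Remark \ref{rem:cover}. For the face $[\lambda_0,\dots,\lambda_m]$ used there,
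\[
t_0^{\kappa_0}\cdots t_m^{\kappa_m}=\mu^{\kappa_m}\prod_{j=1}^ms_j^{\kappa_{j-1}-\kappa_j}\asymp\Theta(\lambda,\mu).
\]
So (b) gives the bound for $I_a$. Choosing $\hat a\geq0$ with $\hat a\geq1$ on $O\times\{|\eta|<1\}$, we get the upper bound for the volume.

For the lower bound, take $0\leq\hat a\leq1$ supported in $O\times\{|\eta|<1\}$ and satisfying the hypothesis of (c). This is possible because $\Delta$ is compact and invariant open sets have open images in $\J(M)$. Then
\[
\vol_O(g\lambda,(R+1)\mu)\geq I_a(g\lambda',\mu)\geq c\,\Theta(\lambda,\mu).
\]
Replacing $\mu$ by $\mu/(R+1)$ changes $\Theta$ only by a bounded factor.
\end{proof}

Finally, the face $t_k=0$ describes the singularities of the push-forward of an arbitrary smooth measure. For convex $M$, it determines the integrability exponent of the moment map, an invariant studied for general analytic maps in \cite{GHS}.

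\begin{corollary}
Let $d=\dim G$ and $k=\dim T$, and let $\Delta$ be an adapted $k$-simplex on which the roots are monomial. For $f\in C_c^\infty(M)$, the measure $\J_\ast(f\,dp)$ has on $GC_k$ the density
\[
\rho_f(g\lambda(t))=t_0^{\kappa_0-d}\cdots t_{k-1}^{\kappa_{k-1}-d}\;U_f(g,t),\qquad U_f\in C^\infty\big(G\times[0,1]^k\big).
\]
For $1\leq m<\infty$, this density lies in $L^m(GC_k)$ for all $f$ provided that
\[
m\,(d-\kappa_j)<\dim G_{\lambda_j}-j\qquad\text{for all }j<k.
\]
If $M$ is convex and $\Delta\subset\J(M)$, this condition is also necessary.
\end{corollary}

\begin{proof}
No root vanishes on $C_k$. So if $\J(p)\in C_k$, then $\g_p$ is contained in $\ft$ and orthogonal to $F_k=\ft$. Hence $C_k$ consists of regular values, and we may take $\kappa_k=d$. Let $\hat a(p,\eta)=f(p)b(\eta)$, where $b\geq0$ is a test function with $b(0)>0$ and $\int b=1$. Then $\rho_f(\zeta)=\lim_{\mu\to0}\mu^{-d}I_a(\zeta,\mu)$ on $GC_k$, and the formula is (b) at $t_k=0$.

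Up to a constant, $d\lambda=\prod t_j^{k-1-j}\,dt$. A root is divisible by $t_j$ exactly when it vanishes at $\lambda_j$. By Weyl's formula, the Lebesgue measure on $GC_k$ is therefore comparable to $\prod t_j^{\dim G_{\lambda_j}-j-1}\,dt\,dg$. This gives sufficiency, and necessity follows from (c).
\end{proof}

\begin{remark}
The dependence on the quotients $t_j$ is real. Let $M$ be the manifold of Hermitian $3\times3$ matrices $p$ with eigenvalues $1,0,-1$. Let $G=\mathrm U(2)$, so that $\J(p)$ is the upper left $2\times2$ block. If $\J(p)=\mathrm{diag}(x,-y)$ with $0<x,y<1$, evaluating the characteristic polynomial of $p$ at $x$ gives $|p_{13}|^2=x(1-x^2)/(x+y)$. For $f=h(|p_{13}|^2)$ we find
\[
\rho_f=h\Big(\frac{x(1-x^2)}{x+y}\Big)\rho_1.
\]
Thus an arbitrary smooth function of $x/(x+y)$ can occur in the leading term at the origin.
\end{remark}

\end{document}
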